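# The Fastest Route to Heisenberg Scaling in the Dicke Model: a Sharp Speed Limit, Reached by the Spins Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the Dicke model indicate that ergodic dynamics drives the quantum Fisher information (QFI) of the joint spin-boson state to Heisenberg scaling in a time of order $\ln N$. We determine the shortest such time and show that the boson can be discarded. At coupling $g$, the QFI grown from a product of spin states and a coherent boson state never exceeds $2Ne^{2gt}$, whatever local controls are applied. The rate $2g$ is attained, and almost every chaotic trajectory is strictly slower. Our main result concerns the reduced state of the spins. Starting from inverted spins and the boson vacuum, its QFI becomes of order $N^2$ in logarithmic time, on both sides of the regular-to-ergodic transition. At weak resonant coupling it exceeds $N^2/30$. The minimal preparation time is therefore $(1+o(1))\ln N/2g$, with or without access to the boson.

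## I. Introduction

An entangled probe is useful only if it can be prepared quickly. Gietka, Chwedeńczuk, Wasak and Piazza [1] studied this issue numerically in the Dicke model with up to 100 spins. They found that the QFI reaches order $N^2$ after a time proportional to $\sqrt N$ in the regular phase, and after a time compatible with $\ln N$ in the ergodic phase.

Lerose and Pappalardi [2] explained these scales by a Gaussian theory of fluctuations, in which the QFI grows at twice the Lyapunov exponent (see also [3]). Unstable fixed points produce exponential growth without chaos [4], and they underlie fast protocols for isolated collective spins [5]. Spin-boson schemes obtain entangled spins through periodic driving [6], resonant squeezing [7], or heralding by photon counting [8]. Lieb-Robinson arguments bound the growth of the QFI for interactions of bounded strength, without sharp rates [9]. On the mathematical side, the Gaussian approximation is controlled up to one third of the Ehrenfest time [10]. Longer times have been reached with WKB states [11], rigorously under normal-hyperbolicity and non-trapping assumptions [12].

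These works leave two questions open. The first is how fast the Dicke interaction can generate Heisenberg scaling at all. The second is whether the spins keep this resource on their own. The QFI used in [1] belongs to the joint pure state and, as pointed out there, it can equal $N^2$ while the reduced spin state is separable.

Here we answer both questions with proofs. The mechanism behind the second answer is non-Gaussian. The wave packet spreads over a two-dimensional unstable manifold, which folds over the phase plane of the boson. Two macroscopically different spin orientations then correspond to the same boson state, and their coherence survives the partial trace.

## II. Summary of the main results

The Dicke Hamiltonian is

$$\hat H=\omega_0\hat J_z+\omega\hat a^\dagger\hat a+\frac{2g}{\sqrt N}(\hat a+\hat a^\dagger)\hat J_x, \tag{1}$$

with $\omega,\omega_0,g>0$ and critical coupling $g_c=\sqrt{\omega\omega_0}/2$. We write $I^Q(t)$ for the QFI of the joint state, maximized over collective spin rotations, as in [1]. We write $I^Q_S(t)$ for the same quantity computed from the reduced spin state $\hat\varrho_S$.

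**Theorem 1 (speed limit).** Consider

$$\hat H(t)=\omega\hat a^\dagger\hat a+\epsilon\hat a^\dagger+\epsilon^*\hat a+\sum_l\vec B_l\cdot\hat{\vec\sigma}^{(l)}+\frac{\hat a+\hat a^\dagger}{\sqrt N}\sum_lg_l\hat\sigma_x^{(l)}, \tag{2}$$

with arbitrary piecewise continuous coefficients subject only to $\sum_lg_l(t)^2\le Ng^2$. Start from a coherent boson state and any product state of the spins. Then, for all $N$ and $t\ge0$,

$$I_S^Q(t)\le I^Q(t)\le2Ne^{2gt}.$$

The next two theorems concern the static Hamiltonian (1).

**Theorem 2 (joint state).**

(a) For $g=\omega=\omega_0$ and the initial state $|0\rangle|\downarrow\rangle^{\otimes N}$,

$$\sqrt{I^Q(t)}=\sqrt{N/2}\,e^{gt}+O(\sqrt N+e^{2gt})$$

uniformly in $t\geq 0$. Hence $I^Q\ge cN^2$, for some $c>0$, at a time $\ln N/2g-O(1)$.

(b) For almost every classical initial point, the largest Lyapunov exponent obeys $\lambda<g$. For almost every point with $\lambda>0$, the coherent state centered there first reaches $I^Q=N^{1+\vartheta}$, $0<\vartheta<1$, at time $(\vartheta+o(1))\ln N/2\lambda$.

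The inverted state $|0\rangle|\uparrow\rangle^{\otimes N}$ is unstable when

$$16g^2\omega\omega_0>(\omega^2-\omega_0^2)^2. \tag{3}$$

This holds near resonance for every $g$. The instability rate $\Lambda$ is given by

$$\Lambda^2=\tfrac12\sqrt{\omega^2\omega_0^2+4g^2\omega\omega_0}-\tfrac14(\omega^2+\omega_0^2).$$

**Theorem 3 (spins alone).** Start from the inverted state.

(a) Fix $g$ and $\omega_0$. For all but countably many $\omega$ satisfying (3), and for every real $\tau$,

$$\liminf_{N\to\infty}N^{-2}I_S^Q\Big(\frac{\ln N}{2\Lambda}+\tau\Big)>0.$$

(b) If $\omega=\omega_0$ and $g/\omega$ is below an absolute constant, then for all large $N$,

$$I_S^Q\Big(\frac{\ln32N}{2\Lambda}\Big)\ge\frac{N^2}{30}.$$

At resonance, $\Lambda^2=2g^2/(1+\sqrt{1+4g^2/\omega^2})$, so $\Lambda\to g$ as $g/\omega\to0$. Theorems 1 and 3(b) therefore match.

**Corollary.** Fix $0<c\le1/30$. The minimal time needed to reach $I_S^Q\ge cN^2$ with the Hamiltonians (2) is $(1+o(1))\ln N/2g$. It is approached without any driving, deep in the regular phase.

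## III. Quantum Fisher information and multipartite entanglement

For a state $\hat\varrho$ and a generator $\hat O$, the QFI is $I^Q[\hat\varrho;\hat O]=\mathrm{Tr}\,\hat\varrho\hat L^2$, where $-i[\hat O,\hat\varrho]=\frac12\{\hat L,\hat\varrho\}$. It equals $4(\Delta\hat O)^2$ for pure states and cannot increase under a partial trace. In particular $I^Q_S\le I^Q$.

A value $I_S^Q>kN$ certifies metrologically useful entanglement among more than $k$ spins [13]. Theorem 3 thus certifies it for a finite fraction of the spins.

We use two standard facts about the trace norm. First, $\|\hat L\hat\varrho\|_1\le\|\hat L\sqrt{\hat\varrho}\|_2\|\sqrt{\hat\varrho}\|_2$ gives

$$I^Q[\hat\varrho;\hat O]\ge\|[\hat O,\hat\varrho]\|_1^2. \tag{4}$$

Second, let the vectors $\phi_1,\phi_2$ have reduced boson states $\hat\varrho_1,\hat\varrho_2$, and let $\mathrm{Tr}_L$ be the trace over the boson. Uhlmann's theorem gives

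$$\big\|\mathrm{Tr}_L|\phi_1\rangle\langle\phi_2|\big\|_1=\big\|\sqrt{\hat\varrho_1}\sqrt{\hat\varrho_2}\big\|_1. \tag{5}$$

The right side is the fidelity, which is trace-norm continuous and does not decrease under channels.

## IV. Model and approach

Except in Theorem 1, the spins stay in the symmetric subspace. Put $\eta=2/N$, $\hat q+i\hat p=2\hat a/\sqrt N$ and $\hat{\vec s}=\eta\hat{\vec J}$. The classical phase space is $\mathbb R^2\times S^2\subset\mathbb R^5$, with points $x=(\beta,\vec s)$ and $\beta=(q,p)$. Its symplectic form is the sum of the two area forms. The energy and the vector field $v$ are

$$h=\omega_0s_z+\tfrac\omega2|\beta|^2+2gqs_x,$$

$$\dot q=\omega p,\qquad\dot p=-\omega q-2gs_x,\qquad\dot{\vec s}=(2gq\,\vec e_x+\omega_0\vec e_z)\times\vec s. \tag{6}$$

We denote the flow by $\Phi^t$ and the quantum propagator by $\hat U(t)$.

Let $\hat\Pi_x$ project on the product coherent state at $x$. Define $T[f]=\int f(x)\hat\Pi_x\,dx$, with the measure normalized by $T[1]=1$. Then $\langle f\rangle_t=\langle\psi_t|T[f]|\psi_t\rangle$ is the average of $f$ over the Husimi probability distribution. One has $T[q]=\hat q$, $T[p]=\hat p$ and $T[\vec s]=\hat{\vec s}+O(\eta)$. Constants $C$ never depend on $N$.

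We need three properties of $T$.

**(T1)** $\|T[f]\|\le\sup|f|$ and $T[f]^\dagger T[f]\le T[|f|^2]$, also for matrix-valued $f$. Indeed, $T[f]=\mathsf Pf\mathsf P$, where $\mathsf P$ projects $L^2(dx)$ onto the range of the coherent-state transform.

**(T2)** $\|T[f]T[f']-T[ff']\|\le C\eta\,\mathrm{Lip}(f)\,\mathrm{Lip}(f')$. The difference is $-\mathsf Pf(1-\mathsf P)f'\mathsf P$. The kernel of $\mathsf P$ is bounded by $e^{-c|x-y|^2/\eta}$, so Schur's test gives $\|[f,\mathsf P]\|\le C\sqrt\eta\,\mathrm{Lip}(f)$.

**(T3)** The identity $i[\hat H,T[f]]=T[v\cdot\nabla f+\eta\mathcal Df]$ holds exactly, with

$$\mathcal Df=g\big[(\vec e_x-s_x\vec s)\cdot\nabla_s\partial_pf-2s_x\partial_pf-(\vec e_x\times\vec s)\cdot\nabla_s\partial_qf\big].$$

This is the adjoint form of the Husimi equation of Altland and Haake [14]. The free terms of $\hat H$ move coherent states classically. For the coupling term, integrate by parts using

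$$i[\hat q,\hat\Pi]=\eta\partial_p\hat\Pi,\qquad\tfrac12\{\hat q,\hat\Pi\}=(q+\tfrac\eta2\partial_q)\hat\Pi,$$

$$i[\hat J_x,\hat\Pi]=-(\vec e_x\times\vec s)\cdot\nabla_s\hat\Pi,\qquad\tfrac12\{\hat s_x,\hat\Pi\}=\big(s_x+\tfrac\eta2(\vec e_x-s_x\vec s)\cdot\nabla_s\big)\hat\Pi.$$

The coefficients of $\mathcal D$ are bounded. Integrating (T3) over a bounded time therefore gives, for $f$ constant outside a fixed compact set,

$$\hat U(t)^\dagger T[f]\hat U(t)=T[f\circ\Phi^t]+O(\eta\|f\|_{C^2}). \tag{7}$$

## V. Results

### A. Speed limit

We prove Theorem 1 by counting excitations above the mean-field state, following Pickl's method [15]. Let $\alpha(t)$ and $\phi_l(t)$ solve the mean-field equations, starting from the initial product state. Put

$$\hat b=\hat a-\alpha,\qquad\hat n_l=1-|\phi_l\rangle\langle\phi_l|,\qquad m_l=\langle\phi_l|\hat\sigma_x|\phi_l\rangle.$$

Up to a scalar, $\hat H(t)$ is the mean-field Hamiltonian plus

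$$N^{-1/2}(\hat b+\hat b^\dagger)\sum_lg_l(\hat\sigma_x^{(l)}-m_l).$$

The mean-field part transports $\hat{\mathcal N}=\hat b^\dagger\hat b+\sum_l\hat n_l$, so only this remainder changes $n=\langle\hat{\mathcal N}\rangle$. Write $n=n_L+n_S$ for the boson and spin parts.

Decompose $\hat\sigma_x^{(l)}-m_l=\hat o_l+\hat o_l^\dagger$, where

$$\hat o_l=\big(\langle\phi_l|\hat\sigma_x|\phi_l^\perp\rangle\,|\phi_l\rangle-m_l|\phi_l^\perp\rangle\big)\langle\phi_l^\perp|.$$

The vector in parentheses has unit norm, so $\hat o_l^\dagger\hat o_l=\hat n_l$. Counting the change of $\hat{\mathcal N}$ term by term gives

$$[\hat{\mathcal N},\hat b(\hat\sigma_x^{(l)}-m_l)]=-2\hat b\hat o_l.$$

Thus $\dot n\le4N^{-1/2}|\langle\hat b\hat Y\rangle|$ with $\hat Y=\sum_lg_l\hat o_l$. The triangle and Cauchy-Schwarz inequalities, together with $[\hat Y,\hat Y^\dagger]\le Ng^2$, give

$$\|\hat Y\psi\|^2\le Ng^2n_S,\qquad\|\hat Y^\dagger\psi\|^2\le Ng^2(n_S+1). \tag{8}$$

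Since $\hat b$ and $\hat Y$ commute,

$$|\langle\hat b\hat Y\rangle|^2\le Ng^2\min\{n_S(n_L+1),\,n_L(n_S+1)\}\le\tfrac14Ng^2n(n+2).$$

Hence $\dot n\le2g\sqrt{n(n+2)}$. With $n(0)=0$, this yields $n+1\le\cosh2gt$.

The same decomposition applies to $\vec n\cdot\hat{\vec\sigma}^{(l)}$ for any unit vector $\vec n$, and (8) then holds with $g$ replaced by 1. Therefore

$$I^Q\le N(\sqrt n+\sqrt{n+1})^2\le N(4\cosh2gt-2)\le2Ne^{2gt}.\qquad\blacksquare$$

### B. Characteristic timescales

Start from the coherent state at $x_0$, and put $x_t=\Phi^tx_0$ and $\xi=x-x_t$. Let $Dv$ be the $5\times5$ Jacobian of (6) along the orbit, and $M(t,t')$ its propagator. Let $S(t)$ be the norm of the linear map taking a tangent vector at $x_0$ to the resulting variation of $\vec s_t$.

**Lemma 1.** Suppose that on $[0,t]$ there are symmetric matrices $P$ with $1\le P\le K$ and $\dot P+Dv^TP+PDv\le2\kappa P$, where $\kappa>0$. Then

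$$\langle\min(|\xi|,1)^4\rangle_t^{1/2}\le CK^2\eta e^{2\kappa t}, \tag{9}$$

$$\big|\sqrt{I^Q(t)}-\sqrt N\,S(t)\big|\le CK^{5/2}e^{2\kappa t}, \tag{10}$$

with $C$ independent of $K$ and $t$.

*Proof.* The field $v$ is quadratic, so $\dot\xi=Dv\,\xi+B(\xi)$ with $|B(\xi)|\le g|\xi|^2$. For $r^2=\xi^TP\xi$ and $k=g\sqrt K/\kappa$, this gives $\dot r\le\kappa r(1+kr)$.

The bounded function $f=r^2/(1+kr)^2$ then obeys $(\partial_t+v\cdot\nabla)f\le2\kappa f$. It also obeys $|\nabla f|^2\le4Kf\le C$ and $|\nabla^2f|\le2K$. By (T3),

$$\tfrac d{dt}\langle f\rangle\le2\kappa\langle f\rangle+CK\eta,\qquad\tfrac d{dt}\langle f^2\rangle\le4\kappa\langle f^2\rangle+CK\eta\langle f\rangle.$$

Initially $\langle f^2\rangle\le CK^2\eta^2$, so $\langle f^2\rangle_t\le CK^2\eta^2e^{4\kappa t}$. Since $\min(|\xi|,1)^2\le CKf$, we obtain (9).

Let $\chi$ be a smooth compactly supported function of $h$, equal to 1 near $h(x_0)$. For a unit spin direction $\vec n$, set

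$$\ell_{t'}=\chi\,\vec n\cdot M(t,t')(x-x_{t'}).$$

Then $(\partial_{t'}+v\cdot\nabla)\ell_{t'}=\chi\,\vec n\cdot M(t,t')B(\xi)$, and $\|M(t,t')\|\le\sqrt Ke^{\kappa(t-t')}$. By (T1), (T3) and (9),

$$\Big\|\frac d{dt'}\hat U(t-t')T[\ell_{t'}]\psi_{t'}\Big\|\le CK^{5/2}\eta\,e^{\kappa(t+t')}.$$

Integrate over $t'$, and remove $\chi$ at both ends using (9) and the initial moments. With $w=M(t,0)^T\vec n$,

$$\vec n\cdot(\hat{\vec s}-\vec s_t)\psi_t=\hat U(t)\,w\cdot(\hat x-x_0)\psi_0+O(K^{5/2}\eta e^{2\kappa t}).$$

The first vector on the right is orthogonal to $\psi_t$. Its norm is $|w_\parallel|/\sqrt N$, where $w_\parallel$ is the part of $w$ tangent to phase space. Project orthogonally to $\psi_t$, multiply by $N$ and maximize over $\vec n$. This gives (10). ∎

*Proof of Theorem 2(a).* At the south pole with $g=\omega=\omega_0$, the eigenvalues of $Dv$ are $\pm g$, $\pm i\sqrt3g$ and $0$. A constant $P$ therefore works with $\kappa=g$. The left and right eigenvectors for $g$ are both $(q,p,s_x,s_y,s_z)=(1,1,-1,1,0)/2$, so $S=e^{gt}/\sqrt2+O(1)$. Apply (10), and take $e^{gt}$ to be a small multiple of $\sqrt N$. ∎

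*Proof of Theorem 2(b).* For a tangent vector, (6) gives

$$\tfrac12\tfrac d{dt}|\delta x|^2=2g\big[\delta q\,(\vec e_x\times\vec s)-\delta p\,(\vec e_x-s_x\vec s)\big]\cdot\delta\vec s\le g\sqrt{1-s_x^2}\,|\delta x|^2.$$

So $\lambda$ is at most $g$ times the time average of $\sqrt{1-s_x^2}$. The set $s_x=0$ is null, so by Birkhoff's theorem this average is below 1 almost everywhere.

Now let $\lambda>0$. The fifth direction adds only a zero exponent, because $\vec s\cdot\delta\vec s$ is conserved. By Oseledets' theorem [16], almost every orbit satisfies

$$\|M(t',t)\|\le C_\varepsilon e^{(\lambda+\varepsilon)(t'-t)+\varepsilon t}$$

for all $\varepsilon>0$ and $t'\ge t\ge0$. Take $\kappa=\lambda+2\varepsilon$ and

$$P_t=C\int_t^\infty e^{-2\kappa(t'-t)}M(t',t)^TM(t',t)\,dt'.$$

Lemma 1 applies with $K\le Ce^{2\varepsilon t}$, so the error in (10) is at most $e^{2\lambda t+o(t)}$.

The boson variation is an oscillator driven by $\delta s_x$. Hence $\|D\Phi^t\|\le1+(1+2gt)\max_{t'\le t}S(t')$, and $\max_{t'\le t}S(t')=e^{\lambda t+o(t)}$. At $t=\vartheta\ln N/2\lambda$ with $\vartheta<1$, the error $N^{\vartheta+o(1)}$ is smaller than the main term $N^{(1+\vartheta)/2+o(1)}$. Thus $\max_{t'\le t}I^Q(t')=N^{1+\vartheta+o(1)}$, which proves the claim. ∎

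### C. Husimi distribution of the inverted state

From now on we assume (3) and start at the north pole $x_+$. The eigenvalues of the linearized flow solve $(y^2+\omega^2)(y^2+\omega_0^2)=-4g^2\omega\omega_0$. They are $\pm\Lambda\pm i\nu$ with $\nu\ne0$.

The unstable manifold $W$ is a Lagrangian surface in the shell $h=\omega_0$. Its two eigenvalues have equal real parts and are therefore nonresonant. Poincaré's linearization theorem gives an analytic injective immersion $X=(X_L,X_S)$ of $\mathbb R^2$ onto $W$ with

$$\Phi^tX(u)=X(e^{At}u),$$

where $e^{At}$ is $e^{\Lambda t}$ times a rotation. The components $X_L$ and $X_S$ take values in the boson plane and on the sphere.

Let $\zeta$ be a standard normal vector in the tangent space at $x_+$. Let $Z$ be its projection onto the unstable plane along the stable one, expressed in the coordinates $u$.

Fix $\tau$ and put $t=\ln N/2\Lambda+\tau$. The matrix $e^{At}/\sqrt N$ is $e^{\Lambda\tau}$ times a rotation. Every sequence of $N$ has a subsequence on which it converges, and we work on such a subsequence. Let $\mu$ be the limiting law of $X(e^{At}Z/\sqrt N)$. It is the image under $X$ of a nondegenerate Gaussian.

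**Lemma 2.**

(i) For every large $R$ there is a vector $\phi$ with $\|\phi\|\le1$ and $\|\psi_t-\phi\|\le Ce^{-2\Lambda R}$, such that $\|T[G]\phi\|=O(\eta)$ for every smooth Lipschitz $G$ vanishing on $W_R=X(\{|u|\le e^{\Lambda R}\})$. The constant in $O(\eta)$ may depend on $G$ and $R$.

(ii) The Husimi distribution of $\psi_t$ converges weakly to $\mu$.

Spreading along an unstable manifold is the familiar picture at the Ehrenfest time [11,12,17]. What we need in addition is the precision $O(\eta)$ in (i), although trajectories may return to $x_+$.

*Proof of (i).* By Weinstein's Lagrangian neighborhood theorem, $u$ extends to canonical coordinates $(u,F)$ near $x_+$ in which the local unstable manifold is $F=0$. After a linear shear, $u=0$ is tangent to the stable plane. Then $h=\omega_0+F\cdot Au+O(|F|^2)$. On a small coordinate box $\mathcal O$,

$$F\circ\Phi^1=e^{-A^T}F+c\,(F\otimes F)=mF,\qquad u\circ\Phi^1=e^Au+O(|F|),$$

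with smooth matrices $c,m$ and $\|m\|\le\theta<1$. Extend these functions with compact support, keeping $\|m\|\le\theta$.

Choose a cutoff $0\le\chi\le1$, equal to 1 near $x_+$, such that $\operatorname{supp}\chi$ and $\Phi^{-1}\operatorname{supp}\chi$ lie in $\mathcal O$. Put $\hat V=T[\chi]\hat U(1)$ and $\phi_n=\hat V^n\psi_0$. Lemma 1 applies with constant $P$ and $\kappa=\Lambda$. Telescoping and (9) give

$$\|\psi_n-\phi_n\|\le\sum_{n'\le n}\|T[1-\chi]\psi_{n'}\|\le C\eta e^{2\Lambda n}. \tag{11}$$

By (T2) and (7), $T[G]\hat V=\hat VT[G']+O(\eta)$ whenever $G'=G\circ\Phi^1$ on $\mathcal O$. Hence $a_n=\|T[F]\phi_n\|$ and $b_n=\|T[F\otimes F]\phi_n\|$ satisfy

$$b_{n+1}\le\theta^2b_n+C\eta,\qquad a_{n+1}\le e^{-\Lambda}a_n+Cb_n+C\eta.$$

Since $b_0=O(\eta)$ and $a_0=O(\sqrt\eta)$,

$$b_n\le C\eta,\qquad a_n\le C(\sqrt\eta\,e^{-\Lambda n}+\eta). \tag{12}$$

Take $n_0=\lfloor t-R\rfloor$ and $\phi=\hat U(t-n_0)\phi_{n_0}$. Equation (11) gives the stated distance to $\psi_t$, and (12) gives $a_{n_0}=O(\eta)$.

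Because of the last cutoff, (T2) and (7) allow us to take $G$ compactly supported. If $G$ vanishes on $W_R$, then on $\mathcal O$ the function $G\circ\Phi^{t-n_0}$ is a smooth multiple of $F$. Applying (7) and (T2) again gives $\|T[G]\phi\|\le Ca_{n_0}+O(\eta)=O(\eta)$.

*Proof of (ii).* First consider a fixed time $n_1$, where the standard argument applies [18]. In the Holstein-Primakoff representation, $\hat H$ minus a constant converges on finite-excitation vectors to a quadratic Hamiltonian, which is essentially self-adjoint on them. The propagators therefore converge strongly, and the rescaled Husimi densities converge pointwise and hence in $L^1$. So $\sqrt Nu$ converges in law to $e^{An_1}Z+Z'$, where $Z'$ is an independent copy of $Z$.

Next take a smooth compactly supported test function $G$, and a cutoff $0\le\tilde\chi\le1$ equal to 1 on $|u|\le1$. Define

$$f(u)=\tilde\chi(u)\,G\big(X(e^{A(t-n_0)}u)\big),\qquad f_n=f(e^{A(n_0-n)}u).$$

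On $\mathcal O$ we have $|f_{n+1}\circ\Phi^1-f_n|\le C_Re^{\Lambda(n_0-n)}|F|$. Everywhere, this difference is at most $2\|G\|_\infty$. By (12), the Husimi average of $|F|$ in $\phi_n$ is $O(\sqrt\eta)$. Using (7), (9) and (11),

$$|\langle f_{n+1}\rangle_{n+1}-\langle f_n\rangle_n|\le C_R\eta e^{2\Lambda(n_0-n)}+C_R\sqrt\eta\,e^{\Lambda(n_0-n)}+C\|G\|_\infty\eta e^{2\Lambda n}.$$

The sum over $n_1\le n<n_0$ is at most $C_Re^{-\Lambda n_1}+C\|G\|_\infty e^{-2\Lambda R}$. The same estimates show that $\langle G\rangle_t=\langle f_{n_0}\rangle_{n_0}+O(e^{-2\Lambda R})+o(1)$.

The fixed-time limit gives

$$\langle f_{n_1}\rangle_{n_1}=\mathbb E f(e^{An_0}Z/\sqrt N)+O(C_Re^{-\Lambda n_1})+o(1).$$

Let $N$, then $n_1$, then $R$ tend to infinity. The cutoff $\tilde\chi$ becomes irrelevant in the last limit, and $\langle G\rangle_t\to\int G\,d\mu$. ∎

### D. Folding of the unstable manifold

Call $u$ *regular* if the Jacobian of $X_L$ is nonzero there. The origin is regular, because an unstable eigenvector has $p/q=(\Lambda+i\nu)/\omega$, which is not real. By analyticity, regular points are dense. We say that $W$ *folds* if two distinct regular points have the same image under $X_L$.

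**Lemma 3.** For fixed $g$ and $\omega_0$, $W$ folds for all but countably many $\omega$ satisfying (3).

*Proof.* Define the action of a loop as the symplectic area of a spanning disc, modulo $4\pi$. Loops in $W$ have zero action. We show that, if $W$ does not fold, the energy shell contains a periodic orbit of zero action.

Suppose that $W$ does not fold, and consider the loops

$$\Gamma_t(\varphi)=X\big(e^{At}(\cos\varphi,\sin\varphi)\big),\qquad t\ge0.$$

They avoid a neighborhood of $x_+$, since the boson projection of that neighborhood is already covered by small $u$. At an equilibrium, $h=\omega_0s_z-2g^2s_x^2/\omega$, so $x_+$ is the only equilibrium in the shell. The loops therefore stay in a compact set on which $v\ne0$.

Moreover, $X_L$ is injective on regular points and has bounded image. Hence

$$\int_0^\infty\!\!\int|D|\,d\varphi\,dt<\infty,\qquad D=\dot q\,\delta p-\dot p\,\delta q, \tag{13}$$

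where $\delta x=\partial_\varphi\Gamma_t$.

We claim that a solution of the linearized equations with $D=0$ on a time interval is a constant multiple of $v$. Away from equilibria, $p\ne0$ on some subinterval. There $D=0$ means $\delta\beta=c(t)\dot\beta$, and $\delta\dot q=\omega\,\delta p$ forces $\dot c=0$. After subtracting $cv$ we have $\delta\beta=0$. Equations (6) then give successively $\delta s_x=0$, $\delta s_y=0$ and $q\,\delta s_z=0$, which proves the claim.

Write $\delta x=av+e$ with $e\perp v$. The claim and compactness give $|e(t)|\le C\int_t^{t+1}|D|$. Also $|\dot a|\le C|e|$, because $v$ itself solves the linearized equations.

By (13), $a(t,\cdot)$ converges in $L^1$ to some $a_\infty$, and $e(t_k,\cdot)\to0$ in $L^1$ along a sequence $t_k\to\infty$. We may assume that $\Gamma_{t_k}(0)\to x_*$. By Gronwall's inequality the loops converge uniformly, with bounded length, to

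$$\varphi\mapsto\Phi^{\mathcal T(\varphi)}x_*,\qquad\mathcal T(\varphi)=\int_0^\varphi a_\infty.$$

The limit loop has zero action.

Suppose that $\mathcal T(2\pi)=0$. Move each point $\Gamma_{t_k}(\varphi)$ back along the flow by approximately $\mathcal T(\varphi)$, onto a small transversal section of the shell at $x_*$. This gives a smooth closed curve in $W$. It is simple, because different $\varphi$ label different orbits. It therefore encloses a symplectic area strictly between $0$ and $4\pi$, contradicting its zero action.

So $\mathcal T(2\pi)\ne0$, and $x_*$ lies on a periodic orbit of zero action.

Finally, consider all triples $(x,\mathcal T,\omega)$ describing a nonconstant closed orbit with energy $\omega_0$ and zero action. They form a locally analytic set, and hence a countable union of connected manifolds. Along any curve in this set, the first variation of the action at fixed energy gives

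$$0=\Big(\int_0^{\mathcal T}\partial_\omega h\,dt\Big)d\omega=\Big(\tfrac12\int_0^{\mathcal T}|\beta|^2dt\Big)d\omega.$$

The integral is nonzero, since $\beta\equiv0$ forces an equilibrium. Thus $\omega$ is constant on each manifold and takes only countably many values. ∎

### E. QFI of the spins

Let $\mathcal U$ be a bounded open subset of the boson plane. Let $u_1,u_2$ be smooth local inverses of $X_L$ near its closure, with $u_1\ne u_2$ everywhere. Assume that each $z_i=X_S\circ u_i$ is injective. Let $w_i(\beta)\,d\beta$ be the restriction of $\mu$ to the sheet $\{(\beta,z_i(\beta))\}$.

**Lemma 4.** For every unit vector $\vec n$,

$$\liminf_{N\to\infty}\frac2N\sqrt{I_S^Q(t)}\ge\int_{\mathcal U}|\vec n\cdot(z_1-z_2)|\sqrt{w_1w_2}\,d\beta. \tag{14}$$

*Proof. Step 1: other sheets cannot cancel the coherence.* We claim that, for almost every $\beta\in\mathcal U$, no $\beta'\ne\beta$ has both $(\beta',z_1(\beta))$ and $(\beta',z_2(\beta))$ in $W$.

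If such a $\beta'$ exists, all four points have the same energy. The nonzero vector $d=z_1-z_2$ then obeys

$$\omega_0d_z+2gqd_x=\omega_0d_z+2gq'd_x=0.$$

If $d_x=0$, then $d_z=0$, and $z_2(\beta)$ is the mirror image of $z_1(\beta)$ under $s_y\to-s_y$. Otherwise $q'=q$, and equality of energies gives $\beta'=(q,-p)$.

Two smooth maps whose Jacobians differ everywhere agree only on a null set, because their derivatives agree at density points of that set. Since $W$ is Lagrangian, $z_1$ and $z_2$ both have Jacobian $-1$. The mirror image of $z_1$ has Jacobian $+1$, so the first case is null.

In the second case, Sard's theorem lets us assume that $z_1(\beta)$ is a regular value of $X_S$. Then $\beta'$ is given by one of countably many local maps $X_L\circ X_S^{-1}\circ z_1$. These have Jacobian $+1$, whereas $(q,p)\mapsto(q,-p)$ has Jacobian $-1$. The second case is also null, and the claim follows.

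*Step 2: localization.* Take $R$ large enough that $W_R$ contains both sheets. Take $\phi$ from Lemma 2 and put $\hat\varrho=\mathrm{Tr}_L|\phi\rangle\langle\phi|$. Along a further subsequence, the Husimi distribution of $\phi$ converges to a measure $\mu_R$ on $W_R$. It is within $Ce^{-2\Lambda R}$ of $\mu$ in total variation.

The surface $W_R$ is compact and embedded. By Step 1, for almost every $\beta$, every sufficiently small closed disc $\Delta$ centered at $\beta$ has the following property. The part of $W_R$ with $\vec s\in z_i(\Delta)$ consists of sheet $i$ over $\Delta$ and a remainder with boson projection $K_i$, and the compact sets $\Delta,K_1,K_2$ are pairwise disjoint.

Choose boson cutoffs $\chi_0,\chi_1,\chi_2$ with disjoint supports, equal to 1 on $\Delta,K_1,K_2$ respectively. Choose a smooth $0\le\gamma\le1$ supported inside $\Delta$. Define spin functions $\gamma_i=\gamma\circ z_i^{-1}$ and spin operators $\hat\gamma_i=T[\gamma_i]$. Lemma 2(i) gives

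$$\hat\gamma_i\phi=(T[\chi_0]+T[\chi_i])\hat\gamma_i\phi+O(\eta).$$

By (T2), terms with different boson cutoffs contribute $O(\eta)$ to the trace over the boson. With $\phi_i=T[\chi_0\gamma_i]\phi$, we obtain in trace norm

$$\hat\gamma_1\hat\varrho\,\hat\gamma_2=\mathrm{Tr}_L|\phi_1\rangle\langle\phi_2|+O(\eta). \tag{15}$$

*Step 3: the boson does not distinguish the two sheets.* Let $q_i(\vec s)$ be a smooth function equal to the $q$ component of $z_i^{-1}$ on $\operatorname{supp}\gamma_i$. Then $(q-q_i)\chi_0\gamma_i$ vanishes on $W_R$, so

$$\|(\hat q-T[q_i])\phi_i\|=O(\eta).$$

The operator $T[q_i]$ acts only on the spins. The reduced boson state $\hat\varrho_i$ of $\phi_i$ therefore satisfies $\|[\hat q,\hat\varrho_i]\|_1=O(\eta)$, and likewise for $\hat p$. Consequently, a phase-space displacement by $\delta\beta$ changes $\hat\varrho_i$ by at most $C|\delta\beta|$ in trace norm. This has two consequences.

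First, the Husimi densities $Q_i$ of $\hat\varrho_i$ are uniformly continuous under translation in $L^1$. They are also tight. By the Kolmogorov-Riesz theorem they converge in $L^1$ to their weak limit $\gamma^2w_i^R$, where $w_i^R$ is the density of $\mu_R$ on sheet $i$.

Second, $\int Q_i(\beta)|\beta\rangle\langle\beta|\,d\beta$ is the average of $\hat\varrho_i$ over Gaussian displacements of size $\sqrt\eta$. It therefore differs from $\hat\varrho_i$ by $O(\sqrt\eta)$.

Preparing the coherent state $|\beta\rangle$ from the classical value $\beta$ is a channel. So the fidelity of $\hat\varrho_1$ and $\hat\varrho_2$ is at least $\int\sqrt{Q_1Q_2}-o(1)$. With (5) and (15),

$$\liminf\|\hat\gamma_1\hat\varrho\,\hat\gamma_2\|_1\ge\int\gamma^2\sqrt{w_1^Rw_2^R}\,d\beta. \tag{16}$$

*Step 4: summation.* By Vitali's covering theorem, finitely many disjoint discs of this kind, with centers $\beta_k$ and radii below $\delta$, cover $\mathcal U$ up to measure $\delta$. Choose the corresponding functions $\gamma$ equal to 1 except on a set of total measure $\delta$.

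Each $z_i$ is injective, so (T1) gives $\sum_k\hat\gamma_{ik}^2\le1$. It follows that $\sum_k\|\hat\gamma_{1k}\hat Y\hat\gamma_{2k}\|_1\le\|\hat Y\|_1$ for every $\hat Y$. For rank one this is the Cauchy-Schwarz inequality, and the general case follows from the singular value decomposition.

Apply this to $\hat Y=[\vec n\cdot\hat{\vec s},\hat\varrho]$. Next to $\hat\gamma_{ik}$, replace $\vec n\cdot\hat{\vec s}$ by the number $\vec n\cdot z_i(\beta_k)$. By (T2), this costs at most $C\delta\|\hat\gamma_{1k}\phi\|\|\hat\gamma_{2k}\phi\|+o(1)$ in the $k$th term, and hence $C\delta+o(1)$ in total. Thus

$$\|[\vec n\cdot\hat{\vec s},\hat\varrho]\|_1\ge\sum_k|\vec n\cdot(z_1-z_2)(\beta_k)|\,\|\hat\gamma_{1k}\hat\varrho\,\hat\gamma_{2k}\|_1-C\delta-o(1).$$

Insert (16) and let $\delta\to0$. Then let $R\to\infty$, so that $w_i^R\to w_i$ in $L^1$ and $\hat\varrho$ approaches $\hat\varrho_S$ uniformly in $N$. Inequality (4) gives (14). ∎

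*Proof of Theorem 3(a).* By Lemma 3, $W$ folds. A small disc around a doubly covered point serves as $\mathcal U$, and $z_1\ne z_2$ because $X$ is injective. Choose $\vec n$ along $z_1-z_2$ at the center of the disc. The densities $w_i$ are bounded below there, uniformly in the limiting rotation. The right side of (14) is therefore bounded below by the same positive number on every subsequence. ∎

### F. Weak-coupling value

To prove Theorem 3(b), set $\omega=\omega_0$ and let $g/\omega\to0$. Averaging over the free rotation gives the Tavis-Cummings Hamiltonian $g(qs_x-ps_y)$. With $u=r(\cos\varphi,\sin\varphi)$ and $\theta=4\arctan r$, direct substitution shows that its unstable manifold is

$$\beta=2\sin\tfrac\theta2\,(\cos\varphi,\sin\varphi),\qquad\vec s=(-\sin\theta\sin\varphi,\,-\sin\theta\cos\varphi,\,\cos\theta),$$

with $\dot r=gr$. The projection along the stable plane is $u=(q-s_y,\,p-s_x)/8$, so each component of $Z$ has variance $1/32$. At $t=\ln(32N)/2\Lambda$, the limiting distribution of $u$ is standard normal.

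The radii $r$ and $1/r$ give the same boson point and opposite transverse spins. For $0<r<1$, both spin maps are injective, and

$$\sqrt{w_1w_2}\,d\beta=\frac1{2\pi}e^{-(r^2+r^{-2})/4}\,\frac{dr}r\,d\varphi.$$

Take $\vec n=\vec e_x$ and substitute $y=(r+1/r)/2$. The integral in (14) becomes

$$\mathcal B=\frac{8\sqrt e}\pi\int_1^\infty\frac{e^{-y^2}}{y^2}\,dy=\frac{8\sqrt e}\pi\big(e^{-1}-\sqrt\pi\,\mathrm{erfc}\,1\big)>0.373.$$

In particular, $\mathcal B^2/4>1/30$.

It remains to transfer this value to the full Dicke model. Choose a multiple $t_*$ of $2\pi/\omega$ with $gt_*\to1$. First-order averaging, applied also to the variational equations, shows that $\Phi^{t_*}$ converges to the Tavis-Cummings map at time $1/g$, with all derivatives on compact sets. The stable and unstable planes converge, and the coordinates $u$ can be chosen to converge with them. Hence the law of $Z$ converges.

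The parametrization is $X(u)=\lim_k\Phi^{kt_*}\iota(e^{-Akt_*}u)$, where $\iota$ is a chart tangent to the unstable plane. This limit converges geometrically and uniformly in $g/\omega$, because quadratic errors of size $e^{-2\Lambda kt_*}$ are amplified only by $Ce^{\Lambda kt_*}$ (see also [19]). So $X$ converges in $C^1$ on compact sets.

Choose a compact annulus in $0<r<1$ that carries enough of $\mathcal B$ to preserve the strict inequality. Both sheets over it, and the injectivity of both spin maps, persist for small $g/\omega$. The integral in (14) converges uniformly in the limiting rotation. Lemma 4 now gives $I_S^Q\ge N^2/30$ for all large $N$. ∎

## VI. Conclusions

At coupling $g$, the Dicke interaction needs a time $(1+o(1))\ln N/2g$ to generate Heisenberg scaling, and this time suffices even if the boson is discarded. Chaotic trajectories do give the logarithmic law suggested in [1], but almost all of them have a strictly larger prefactor. The optimum is approached by the free evolution of inverted spins in the regular phase. The Gaussian theory cannot describe the resulting entanglement, because it does not contain the folding of the unstable manifold.

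Several points remain open. For chaotic trajectories our proof covers every power $N^{1+\vartheta}$ below $N^2$, but not $N^2$ itself or the late-time plateau. We have not treated the $\sqrt N$ law on regular tori. We do not know whether the exceptional set in Theorem 3(a) is empty, and the thresholds on $g/\omega$ and $N$ in Theorem 3(b) are not quantified. Finally, the system is lossless, and a practical spin measurement attaining the bound has yet to be designed.

## References

[1] K. Gietka, J. Chwedeńczuk, T. Wasak, and F. Piazza, arXiv:1812.01013.

[2] A. Lerose and S. Pappalardi, Phys. Rev. A **102**, 032404 (2020).

[3] R. J. Lewis-Swan, A. Safavi-Naini, J. J. Bollinger, and A. M. Rey, Nat. Commun. **10**, 1581 (2019).

[4] S. Pilatowsky-Cameo *et al.*, Phys. Rev. E **101**, 010202(R) (2020).

[5] G. Sorelli, M. Gessner, A. Smerzi, and L. Pezzè, arXiv:1511.01835; M. H. Muñoz-Arias, I. H. Deutsch, and P. M. Poggi, PRX Quantum **4**, 020314 (2023).

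[6] J. T. Reilly *et al.*, arXiv:2310.07694.

[7] D. Barberena *et al.*, arXiv:2201.10622; A. Liang, Q. Liu, and G. Wang, arXiv:2609.02738.

[8] S. J. Masson and S. Parkins, arXiv:1810.00524; T. Nakamoto, S. Imai, and K. Takasan, arXiv:2605.15945.

[9] Y. Chu, X. Li, and J. Cai, arXiv:2301.12113.

[10] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

[11] R. Schubert, R. O. Vallejos, and F. Toscano, arXiv:1112.4056.

[12] R. Taboada, arXiv:2602.22834.

[13] P. Hyllus *et al.*, Phys. Rev. A **85**, 022321 (2012); G. Tóth, Phys. Rev. A **85**, 022322 (2012).

[14] A. Altland and F. Haake, Phys. Rev. Lett. **108**, 073601 (2012).

[15] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[16] L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007).

[17] S. De Bièvre and D. Robert, Int. Math. Res. Not. **2003**, 667 (2003).

[18] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).

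[19] X. Cabré, E. Fontich, and R. de la Llave, Indiana Univ. Math. J. **52**, 283 and 329 (2003).
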